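\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\cA{\mathcal{A}}
\def\bR{\mathbb{R}}
\def\eps{\varepsilon}
\def\Tr{\mathrm{Tr}}
\def\tr{\mathrm{tr}}
\def\vol{\mathrm{vol}}
\def\U{\mathrm{U}}
\def\bQ{\mathbf{Q}}
\def\bA{\mathbf{A}}
\def\bB{\mathbf{B}}

\begin{document}

\title[Free TCI via the Brunn--Minkowski inequality]
{The free transportation cost inequality for multi-variables via the
Brunn--Minkowski inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Hiai and Ueda's free transportation cost inequality
for self-adjoint multi-variables by applying the Brunn--Minkowski inequality
to two microstate spaces. We also remove the equilibrium assumption from their
inequality for the Legendre transform of the free pressure.
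\end{abstract}

\section*{Introduction}

M.~Talagrand's transportation cost inequality (TCI) \cite{T} says that the
squared quadratic Wasserstein distance from a probability measure to the
standard Gaussian measure is at most twice their relative entropy.
Ph.~Biane and D.~Voiculescu \cite{BV} defined a Wasserstein distance between
non-commutative distributions and found the free analogue of this inequality
for one variable. For one variable with a uniformly convex potential, there
are proofs by random matrices \cite{HPU}, by M.~Ledoux's one-dimensional free
Brunn--Minkowski inequality \cite{L}, and by mass transportation \cite{LP}.

The free TCI for several variables is due to F.~Hiai and Y.~Ueda
\cite[Theorem 2.2]{HU}. They apply the classical TCI for uniformly log-concave
measures to matrix ensembles, compare classical couplings with couplings of
averaged and truncated tracial states, and identify the limit by large
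deviations and asymptotic freeness. Later variants for microstates entropies
\cite{Di,J} also pass to the limit in a classical TCI. For the semicircular
reference distribution there is another route, which combines Y.~Dabrowski's
TCI for the non-microstates entropy \cite{Da} with the inequality
$\chi\le\chi^*$ of \cite{BCG}.

Here we prove the theorem of Hiai and Ueda, with the same hypotheses and
constant, by comparing volumes. Let $E$ and $F$ be microstate spaces of the
given distribution and of the reference one. The set $tE+(1-t)F$ need not be
a microstate space of anything, but two things are known about it. Its volume
is large by the Brunn--Minkowski inequality. The potential on it is small by
convexity, because every point of $E$ is far from every point of $F$. Since
the set cannot contribute more than the whole partition function, we get an
inequality, which becomes the free TCI as $t\searrow0$. The volume of $F$ is
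estimated directly from Fekete points.

The proof thus needs no classical TCI, relative entropy, couplings of matrix
ensembles, truncation of random matrices or large deviation principle. Apart
from the facts that enter the statement, we quote only Weyl's integration
formula and the asymptotic freeness of randomly rotated diagonal matrices.

The ingredients have well-known sources. Combining uniform convexity with the
Brunn--Minkowski inequality is the set version of B.~Maurey's proof of
Gaussian concentration \cite{M}, developed further in \cite{BL}. That
concentration at an exponential scale gives back a TCI is N.~Gozlan's
observation \cite{Go} in the classical setting. Minkowski sums of microstate
spaces were used in \cite{SV} for the free entropy power inequality.
Lemma \ref{L-2.1} below is a form of Voiculescu's computation of the entropy
of a free family \cite{V2}, and the ordered perturbation of eigenvalues in its
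proof is familiar from large deviation lower bounds \cite[\S2.6]{AGZ}. Our
contribution is to apply the convexity argument directly to microstate spaces.

After the preliminaries in \S1, we prove the free TCI in \S2 (Theorem
\ref{T-2.2}). In \S3 we deduce the TCI for Hiai's quantity $\eta_R$ for all
tracial states (Theorem \ref{T-3.1}), which answers the question at the end of
\cite[\S3]{HU}. The unitary analogues sketched in \cite[\S4]{HU} rest on a
Ricci curvature bound and are not treated here.

\section{Preliminaries}

\subsection{Notations}
Let $M_N^{sa}$ be the space of self-adjoint $N\times N$ matrices, $\Tr_N$ the
trace and $\tr_N:=N^{-1}\Tr_N$. The inner product $\Tr_N(AB)$ determines the
Lebesgue measure $\Lambda_N$ on $M_N^{sa}$. We fix $n$, and for
$\bA=(A_1,\dots,A_n)\in(M_N^{sa})^n$ and $E\subset(M_N^{sa})^n$ we write
$$
\|\bA\|_2^2:=\sum_{i=1}^n\tr_N(A_i^2),\quad
\vol(E):=\Lambda_N^{\otimes n}(E),\quad
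v_N(E):=\frac1{N^2}\log\vol(E)+\frac n2\log N.
$$
For $x$ in $\bR^N_<:=\{x\in\bR^N:x_1<\dots<x_N\}$, let $D(x)$ be the diagonal
matrix with entries $x_j$, let $\Delta(x):=\prod_{j<k}(x_k-x_j)$, and let
$\nu_x:=N^{-1}\sum_j\delta_{x_j}$.

\subsection{Non-commutative distributions}
Let $\cA_R:=C([-R,R])^{\bigstar n}$ be the universal $C^*$-algebra generated
by self-adjoint $X_1,\dots,X_n$ of norm at most $R$. Its tracial states form
a weakly* compact convex set $TS(\cA_R)$. A matrix tuple $\bA$ with all
$\|A_i\|\le R$ has the distribution $\tau_\bA(h):=\tr_N(h(\bA))$,
$h\in\cA_R$, which depends continuously on $\bA$. To an open set
$O\subset TS(\cA_R)$ we attach the {\it microstate space}
$$
\Gamma_N(O):=\bigl\{\bA\in(M_N^{sa})^n:\max_i\|A_i\|<R,\ \tau_\bA\in O\bigr\},
$$
a bounded open set. Voiculescu's {\it free entropy} \cite{V2} of
$\tau\in TS(\cA_R)$ is given by
$$
\chi_R(\tau):=\inf_{O\ni\tau}\limsup_{N\to\infty}v_N(\Gamma_N(O)),\qquad
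\chi(\tau):=\sup_{S\ge R}\chi_S(\tau)=\lim_{S\to\infty}\chi_S(\tau),
$$
where $\tau$ is regarded as a state on $\cA_S$ through the quotient map
$\cA_S\to\cA_R$. This is the usual definition, because conditions on finitely
many moments give a neighborhood base at $\tau$ and
$\{A:\|A\|=R\}$ is a null set.

\subsection{Wasserstein distance}
Write $X_i$ and $Y_i$ for the generators of the two factors of
$\cA_R\bigstar\cA_R$. Following \cite{BV}, put
$$
W_2(\tau_1,\tau_2)^2:=\min_\omega\sum_{i=1}^n\omega\bigl((X_i-Y_i)^2\bigr),
$$
where $\omega\in TS(\cA_R\bigstar\cA_R)$ has the restrictions $\tau_1$ and
$\tau_2$ to the two factors. Enlarging $R$ does not change $W_2$, since the
norm of a generator in the GNS representation of $\omega$ is determined by
its own moments. The sum above and the two restrictions are continuous and
affine in $\omega$, which ranges over a compact convex set. Hence $W_2^2$ is
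jointly lower semi-continuous and convex. The choice
$\omega=\tau_{(\bA,\bB)}$ gives
\begin{equation}\label{F-1.1}
W_2(\tau_\bA,\tau_\bB)\le\|\bA-\bB\|_2.
\end{equation}

\subsection{Four classical facts}
The standard proofs of the last two are short, and we recall them.

\medskip
$1^\circ$ {\bf Weyl's formula} (see \cite[\S4.1]{AGZ}).\enspace
There is a constant $c_N>0$, whose value we do not need, such that for every
Borel function $f\ge0$,
$$
\int_{M_N^{sa}}f\,d\Lambda_N
=c_N\int_{\bR^N_<}\int_{\U(N)}f(UD(x)U^*)\,\Delta(x)^2\,dU\,dx,
$$
where $dU$ is the Haar probability measure.

\medskip
$2^\circ$ {\bf Asymptotic freeness} (\cite{V1}, \cite[\S4.3]{HP}).\enspace
For $1\le i\le n$ let $y^i=y^i(N)\in\bR^N_<$ have coordinates in $[-R,R]$,
with $\nu_{y^i}\to\mu_i$ weakly as $N\to\infty$. If $U_1,\dots,U_n$ are
independent Haar unitaries in $\U(N)$, then the distribution of
$(U_iD(y^i)U_i^*)_{i=1}^n$ converges in probability to the free product
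$\bigstar_{i=1}^n\mu_i$ in $TS(\cA_R)$.

\medskip
$3^\circ$ {\bf The Brunn--Minkowski inequality.}\enspace
For bounded open sets $E,F$ in a Euclidean space and $0<t<1$,
$$
\vol(tE+(1-t)F)\ge\vol(E)^t\,\vol(F)^{1-t}.
$$

\begin{proof}[Proof \rm(\cite{HO})]
By exhaustion we may replace $E$ and $F$ by finite unions of non-overlapping
coordinate boxes, and we use induction on the total number of boxes. For two
boxes, apply the arithmetic-geometric mean inequality to each edge. If $E$,
say, has more than one box, cut it into $E_\pm$ by a coordinate hyperplane
separating two of its boxes. Cut $F$ into $F_\pm$ by a parallel hyperplane, in
the same ratio of volumes. The sets $tE_\pm+(1-t)F_\pm$ do not overlap and
each pair $(E_\pm,F_\pm)$ has fewer boxes, so we can add the two inequalities.
\end{proof}

$4^\circ$ {\bf Fekete points} (see \cite[\S III.1]{ST}).\enspace
Let $Q:\bR\to\bR$ be continuous with $Q(s)/\log|s|\to\infty$ as
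$|s|\to\infty$, and put $K(r,s):=\frac12(Q(r)+Q(s))-\log|r-s|$. The
{\it equilibrium measure} $\mu_Q$ is the unique minimizer of
$I(\mu):=\iint K\,d\mu\,d\mu$ among probability measures; it has compact
support and finite energy \cite[I.1.3]{ST}. For $N\ge2$, a {\it Fekete point}
is a maximizer $x=x(N)\in\bR^N_<$ of
\begin{equation}\label{F-1.2}
\Delta(x)^2\exp\Biggl(-(N-1)\sum_{j=1}^NQ(x_j)\Biggr)
=\exp\Biggl(-\sum_{j\ne k}K(x_j,x_k)\Biggr).
\end{equation}
It exists because this symmetric continuous function vanishes at infinity.
The fact we need is that the coordinates of $x(N)$ are bounded uniformly in
$N$ and $\nu_{x(N)}\to\mu_Q$ weakly.

\begin{proof}
Let $x_j$ be a coordinate of largest modulus. By maximality,
$\sum_{k:k\ne j}K(x_j,x_k)\le\sum_{k:k\ne j}K(s,x_k)$ for all $s$. Averaging
over $s\in[0,1]$ gives
$$
\tfrac12Q(x_j)-\log(2|x_j|)
\le\sup_{r\in\bR}\int_0^1\bigl(\tfrac12Q(s)-\log|s-r|\bigr)\,ds<\infty,
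$$
which bounds $|x_j|$. Next, the minimum of $\sum_{j\ne k}K(x_j,x_k)$ is at
most its mean $N(N-1)I(\mu_Q)$ under $\mu_Q^{\otimes N}$. Therefore
$\iint\min(K,M)\,d\nu_x\,d\nu_x\le(1-1/N)I(\mu_Q)+M/N$ for every $M$. Letting
$N\to\infty$ and then $M\to\infty$, we see that any limit point $\nu$ has
$I(\nu)\le I(\mu_Q)$, so $\nu=\mu_Q$.
\end{proof}

\section{Free TCI for $\chi$}

From now on, $\rho>0$ and $\bQ=(Q_1,\dots,Q_n)$ consists of real functions on
$\bR$ such that each $Q_i(x)-\frac\rho2x^2$ is convex. In particular, each
$Q_i$ is continuous and grows at least quadratically. Let $[-R_0,R_0]$ be the
smallest symmetric interval supporting all the $\mu_{Q_i}$. For $R\ge R_0$ set
$$
\tau_\bQ:=\bigstar_{i=1}^n\mu_{Q_i}\in TS(\cA_R),\qquad
h_\bQ:=\sum_{i=1}^nQ_i(X_i)\in\cA_R.
$$
The corresponding potential and partition functions are
$$
V(\bA):=\sum_{i=1}^n\tr_N(Q_i(A_i)),\qquad
Z_N(Q_i):=\int_{M_N^{sa}}e^{-N\Tr_N(Q_i(A))}\,d\Lambda_N(A),
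$$
and $Z_N:=\prod_iZ_N(Q_i)=\int e^{-N^2V}\,d\Lambda_N^{\otimes n}$. Finally,
put
$$
b_N:=\frac1{N^2}\log Z_N+\frac n2\log N,\qquad B_\bQ:=\lim_{N\to\infty}b_N.
$$
This limit exists and is finite \cite[5.4.3]{HP}, but the proof of Theorem
\ref{T-2.2} uses only $\limsup_Nb_N\le B_\bQ$.

The first lemma says that the microstates of $\tau_\bQ$ account for $Z_N$ up
to a factor $e^{o(N^2)}$.

\begin{lemma}\label{L-2.1}
If $R$ is large enough, then every open neighborhood $O$ of $\tau_\bQ$ in
$TS(\cA_R)$ satisfies
$$
\liminf_{N\to\infty}\bigl(v_N(\Gamma_N(O))-b_N\bigr)\ge\tau_\bQ(h_\bQ).
$$
\end{lemma}

\begin{proof}
Let $x^i=x^i(N)$ be a Fekete point for $Q_i$. By $4^\circ$ we can take $R$ so
large that all coordinates lie in $[-R+1,R-1]$ for all $N$. The simplex
$$
T_i:=\{x^i+s:0<s_1<\dots<s_N<1/N\}\subset\bR^N_<
$$
has measure $N^{-N}/N!\ge N^{-2N}$. Adding $s$ widens every gap, so
$\Delta\ge\Delta(x^i)$ on $T_i$.

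However we choose $y^i\in T_i$ for each $N$, we have
$\nu_{y^i}\to\mu_{Q_i}$ by $4^\circ$. Then, by $2^\circ$, the Haar probability
that $(U_iD(y^i)U_i^*)_{i=1}^n\in\Gamma_N(O)$ tends to $1$. As the choices
were arbitrary, for large $N$ this probability is at least $1/2$ on all of
$T_1\times\dots\times T_n$. Weyl's formula in each variable now gives
$$
\vol(\Gamma_N(O))\ge\frac12\prod_{i=1}^nc_N\,\Delta(x^i)^2\,N^{-2N}.
$$
On the other hand, write $e^{-NQ_i}=e^{-(N-1)Q_i}e^{-Q_i}$. Since $x^i$
maximizes \eqref{F-1.2}, Weyl's formula also gives
$$
Z_N(Q_i)\le c_N\,\Delta(x^i)^2\,e^{-N(N-1)\nu_{x^i}(Q_i)}
\biggl(\int_\bR e^{-Q_i(s)}\,ds\biggr)^N.
$$
When we divide, the factors $c_N\Delta(x^i)^2$ cancel, leaving
$$
v_N(\Gamma_N(O))-b_N\ge\frac{N-1}N\sum_{i=1}^n\nu_{x^i}(Q_i)-o(1).
$$
The right-hand side tends to $\sum_i\mu_{Q_i}(Q_i)=\tau_\bQ(h_\bQ)$.
\end{proof}

The main theorem is the following.

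\begin{thm}[Hiai--Ueda {\cite[Theorem 2.2]{HU}}]\label{T-2.2}
Let $\rho>0$, let $Q_i(x)-\frac\rho2x^2$ be convex on $\bR$ for $1\le i\le n$,
and let $R\ge R_0$. Then every $\tau\in TS(\cA_R)$ satisfies
$$
W_2(\tau,\tau_\bQ)\le\sqrt{\frac2\rho\Biggl(-\chi(\tau)
+\tau\Biggl(\sum_{i=1}^nQ_i(X_i)\Biggr)+B_\bQ\Biggr)}.
$$
\end{thm}

For $Q_i(x)=x^2/2$ the measure $\mu_{Q_i}$ is the standard semicircle law
$\gamma$, and $Z_N(Q_i)=(2\pi/N)^{N^2/2}$. So the theorem contains the free
Talagrand inequality.

\begin{cor}\label{C-2.3}
For $R\ge2$ and $\tau\in TS(\cA_R)$,
$$
\frac12W_2\bigl(\tau,\gamma^{\bigstar n}\bigr)^2
\le-\chi(\tau)+\frac12\sum_{i=1}^n\tau(X_i^2)+\frac n2\log2\pi.
$$
\end{cor}

The convexity assumption enters through the following standard inequality.

\begin{lemma}\label{L-2.4}
For $\bA,\bB\in(M_N^{sa})^n$ and $0<t<1$,
$$
V(t\bA+(1-t)\bB)\le tV(\bA)+(1-t)V(\bB)-\frac\rho2t(1-t)\|\bA-\bB\|_2^2.
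$$
\end{lemma}

\begin{proof}
If $f$ is convex, Jensen's inequality gives
$\Tr_N(f(A))=\max\sum_jf(\langle Ae_j,e_j\rangle)$, the maximum being over
orthonormal bases $(e_j)$. Thus $A\mapsto\Tr_N(f(A))$ is convex. It follows
that $V-\frac\rho2\|\cdot\|_2^2$ is convex, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-2.2}]
The quantities $W_2(\tau,\tau_\bQ)$ and $\tau(h_\bQ)$ do not change when $R$
is enlarged. So it suffices to prove the inequality with $\chi_R(\tau)$ in
place of $\chi(\tau)$, for all $R$ large enough for Lemma \ref{L-2.1}. We may
assume $\chi_R(\tau)>-\infty$.

Fix $0<t<1$ and $\eps>0$. The function
$$
\Phi(\sigma,\sigma'):=t\sigma(h_\bQ)+(1-t)\sigma'(h_\bQ)
-\frac\rho2t(1-t)W_2(\sigma,\sigma')^2
$$
is upper semi-continuous. Hence there are open sets $O\ni\tau$ and
$O'\ni\tau_\bQ$ such that $\Phi\le c:=\Phi(\tau,\tau_\bQ)+\eps$ on
$O\times O'$. Put $E_N:=\Gamma_N(O)$ and $F_N:=\Gamma_N(O')$. For $\bA\in E_N$
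and $\bB\in F_N$, Lemma \ref{L-2.4} and \eqref{F-1.1} give
$$
V(t\bA+(1-t)\bB)\le\Phi(\tau_\bA,\tau_\bB)\le c.
$$
Restricting the integral that defines $Z_N$ to $tE_N+(1-t)F_N$ and using
$3^\circ$, we obtain
$$
Z_N\ge e^{-N^2c}\,\vol(tE_N+(1-t)F_N)
\ge e^{-N^2c}\,\vol(E_N)^t\,\vol(F_N)^{1-t},
$$
that is,
$$
t\bigl(v_N(E_N)-b_N\bigr)+(1-t)\bigl(v_N(F_N)-b_N\bigr)\le c.
$$
The $\limsup$ of the first bracket is at least $\chi_R(\tau)-B_\bQ$ by the
definition of $\chi_R$. The $\liminf$ of the second is at least
$\tau_\bQ(h_\bQ)$ by Lemma \ref{L-2.1}. Since $\eps$ is arbitrary,
$$
t\bigl(\chi_R(\tau)-B_\bQ\bigr)+(1-t)\tau_\bQ(h_\bQ)\le\Phi(\tau,\tau_\bQ).
$$
Cancel $(1-t)\tau_\bQ(h_\bQ)$ and divide by $t$ to get
$$
\frac\rho2(1-t)W_2(\tau,\tau_\bQ)^2\le-\chi_R(\tau)+\tau(h_\bQ)+B_\bQ.
$$
Letting $t\searrow0$ finishes the proof.
\end{proof}

\section{Free TCI for $\eta$}

For self-adjoint $h\in\cA_R$ and $\tau\in TS(\cA_R)$, Hiai \cite{H} defined
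the free pressure and its Legendre transform by
\begin{align*}
\pi_R(h)&:=\limsup_{N\to\infty}\biggl(\frac1{N^2}\log
\int_{\max_i\|A_i\|\le R}e^{-N^2\tau_\bA(h)}\,d\Lambda_N^{\otimes n}(\bA)
+\frac n2\log N\biggr),\\
\eta_R(\tau)&:=\inf\{\tau(h)+\pi_R(h):h=h^*\in\cA_R\},
\end{align*}
and showed that $\chi_R\le\eta_R$. The inequality below was proved in
\cite[Theorem 3.1]{HU} for those $\tau$ at which this infimum is attained, the
equilibrium states. The general case follows from the statement of Theorem
\ref{T-2.2}, by convex duality and the covering argument from the upper bound
in Varadhan's lemma.

\begin{thm}\label{T-3.1}
Under the assumptions of Theorem \ref{T-2.2}, every $\tau\in TS(\cA_R)$
satisfies
$$
W_2(\tau,\tau_\bQ)\le\sqrt{\frac2\rho\Biggl(-\eta_R(\tau)
+\tau\Biggl(\sum_{i=1}^nQ_i(X_i)\Biggr)+B_\bQ\Biggr)}.
$$
\end{thm}

\begin{proof}
Put $G(\sigma):=\sigma(h_\bQ)+B_\bQ-\frac\rho2W_2(\sigma,\tau_\bQ)^2$. Theorem
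\ref{T-2.2} gives $\chi_R\le G$, and we must show $\eta_R\le G$. By \S\S1.3,
$G$ is concave and upper semi-continuous on $TS(\cA_R)$. By the Hahn--Banach
theorem, $G(\tau)$ is therefore the infimum of $\tau(h)$ over the self-adjoint
$h\in\cA_R$ such that $\sigma(h)>G(\sigma)$ for all $\sigma\in TS(\cA_R)$;
additive constants are absorbed in $h$ because $\cA_R$ is unital. So it is
enough to show that $\pi_R(h)\le0$ for each such $h$.

Given $\sigma$, choose $a$ with $\chi_R(\sigma)<a<\sigma(h)$. There is an open
set $O\ni\sigma$ such that $\sigma'(h)>a$ for all $\sigma'\in O$ and
$v_N(\Gamma_N(O))<a$ for all large $N$. For these $N$, the integral of
$e^{-N^2\tau_\bA(h)}$ over $\Gamma_N(O)$ is at most $N^{-nN^2/2}$. Finitely
many such sets $O$ cover $TS(\cA_R)$, and their microstate spaces cover the
domain of integration in $\pi_R(h)$ up to a null set. Hence $\pi_R(h)\le0$.
\end{proof}

\end{document}
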